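\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thn}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The Thurston and Satake compactifications\\ of spaces of marked lattices: a short proof}
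\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haettel showed that the compactification of a space of marked lattices by
projective length functions is a Satake compactification. We give a short
proof: the two compactifications are quotients of one sphere of matrices by one
equivalence relation. We then recover the versions for self-dual lattices, for
$E_{6(-26)}$ and for Torelli space. Finally, we give a short proof of the
stratification of the closure of the set of Hodge norms, with the strata indexed
by symplectic splittings.
\end{abstract}

\section*{Introduction}

Thurston compactified Teichm\"uller space by recording the lengths of closed
geodesics up to a common factor (see~\cite{FLP}). One can do the same with flat
tori. Let $\K$ be $\R$, $\C$ or $\HH$, and let $\OO$ be an order in $\K$, for
instance $\Z\subset\R$. The symmetric space $\E_m=\SL_m(\K)/\SU_m(\K)$
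parametrizes the marked lattices $f:\OO^m\to\K^m$ of covolume $1$ up to
isometry, and lengths define a map
\[
\phi:\E_m\longrightarrow\PP(\R_+^{\OO^m}),\qquad
[f]\longmapsto[\,u\mapsto\|fu\|\,].
\]
The following is the main theorem of Haettel's paper~\cite[Proposition~2.6 and
Theorem~3.1]{Hae}, where it answers a question of Paulin. All our references to
that paper are to its arXiv version.

\begin{thn}
The map $\phi$ is an embedding. The closure of its image is a compactification
of $\E_m$, and it is $\SL_m(\K)$-isomorphic to the Satake compactification
associated with the standard representation.
\end{thn}

The proof in~\cite{Hae} first develops diagonalization, polar decomposition and
polarization over $\K$. It then shows, by separate arguments, that the closure is
compact, that the image is open in it, and that $\phi$ is injective and proper.
Lastly it builds the isomorphism from the square root of a positive matrix. For
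$\K=\R$, Greenfield and Ji~\cite[Theorem~11.11]{GJ} obtain the same Satake
compactification from measured foliations on tori.

We map the unit sphere of $M_m(\K)$ to both spaces, by $f\mapsto\phi$'s formula
and by $f\mapsto\R f^*f$, and observe that the two maps have the same fibres.
All the assertions then follow together, as does the fact that Satake's map is an
embedding. No diagonalization, polar decomposition, square root or subsequence is
needed. The complete proof consists of Lemmas~\ref{lem:gram}
and~\ref{lem:hausdorff} and the three paragraphs after Theorem~\ref{thm:main}.
Its ingredients are not new: recovering a Gram matrix from lengths is classical,
and both this and the compactness of the space of matrices up to scale are used
in~\cite[\S2]{Hae}. The saving comes from passing to the quotient instead of
constructing the isomorphism.

\bigskip

For a closed surface $S$, the Hodge norm defines a map $\psi$ from the Torelli
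space $\Tor(S)$ to $\R_+^{H^1(S,\Z)}$. From it Haettel constructs a Thurston
compactification of $\Tor(S)$, and from the period map a Satake compactification.
His second theorem is a formal consequence of the first.

\begin{thn}
These two compactifications of Torelli space are $\Sp_{2g}(\Z)$-isomorphic.
\end{thn}

His third theorem is independent of the other two. We prove it in the following
form, which corrects the indexing of the strata.

\begin{thn}
The closure of $\psi(\Tor(S))$ in $\R_+^{H^1(S,\Z)}$ is the union of
$\psi(\Tor(S))$ and of the strata attached to systems of disjoint separating
curves. Two of these sets are equal if they define the same splitting of
$H^1(S,\Z)$, and are disjoint otherwise.
\end{thn}

In the language of Jacobians this description is classical (see~\cite{Hoy}
and~\cite[\S7]{JL}). Our proof bounds Hodge norms from above by test forms, in
the manner of Buser and Sarnak~\cite{BS} (see also~\cite{Mue}). The lower bound
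then comes from the fact that all the norms involved have determinant $1$.

\bigskip

Sections~\ref{sec:alg} to~\ref{sec:satake} prove the main theorem.
Sections~\ref{sec:selfdual} to~\ref{sec:torelli} treat self-dual lattices, the
group $E_{6(-26)}$ and Torelli space. Section~\ref{sec:strata} is devoted to the
stratification.

\section{A little linear algebra}\label{sec:alg}

Fix $m\geq1$, a field $\K\in\{\R,\C,\HH\}$ and an order $\OO\subset\K$. In
particular $\OO$ contains $1$ and spans $\K$ over $\R$. Scalars act on $\K^m$ on
the right, $e_1,\dots,e_m$ is the standard basis, and $f^*$ is the conjugate
transpose of $f$. The \emph{length function} of $f\in M_m(\K)$ is
\[
\ell_f:\OO^m\to\R_+,\qquad \ell_f(u)=\|fu\|.
\]
Let $\Sigma=\{f\in M_m(\K):\tr f^*f=1\}$ be the Euclidean unit sphere of
$M_m(\K)$.

\begin{lem}\label{lem:gram}
For $f,f'\in\Sigma$, the functions $\ell_f$ and $\ell_{f'}$ are proportional if
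and only if the matrices $f^*f$ and $f'^*f'$ are proportional, and in that case
$f^*f=f'^*f'$.
\end{lem}

\begin{proof}
Since $\sum_i\ell_f(e_i)^2=\tr f^*f=1$, and likewise for $f'$, proportional means
equal on both sides. Put $a=f^*f$. Then $\ell_f(u)^2=u^*au$, so $a$ determines
$\ell_f$. Conversely, for $i\neq j$ and $q\in\OO$,
\begin{equation}\label{eq:gram}
\ell_f(e_i)^2=a_{ii},\qquad
\ell_f(e_i+e_jq)^2=a_{ii}+|q|^2a_{jj}+2\re(a_{ij}q).
\end{equation}
As $\OO$ spans $\K$, these numbers determine $a$.
\end{proof}

\section{The space of marked lattices}\label{sec:lattices}

A \emph{marked lattice} is the restriction to $\OO^m$ of some $f\in\GL_m(\K)$,
and $\E_m$ is the space of marked lattices of covolume $1$ modulo left
multiplication by $\U_m(\K)$. Let $\Sigma^\times$ be the set of invertible
matrices in $\Sigma$. It is open in $\Sigma$. It is dense, because $f+tI$ is
invertible for all but finitely many real $t$. Rescaling lattices gives
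\[
\E_m=\U_m(\K)\backslash\Sigma^\times .
\]
We write $[f]\in\E_m$ for the class of any invertible $f$, suitably rescaled. The
group $\GL_m(\K)$ acts by $g\cdot[f]=[fg^*]$, and the usual identification of
$\SL_m(\K)/\SU_m(\K)$ with $\E_m$ sends the coset of $\gamma$ to $[\gamma^*]$.

For a set $E$, let $\PP(\R_+^E)$ be the quotient of $\R_+^E\setminus\{0\}$, with
the product topology, by positive scalars. The \emph{Thurston compactification}
$\ov{\E_m}^{\,\mathcal T}$ is the closure in $\PP(\R_+^{\OO^m})$ of the image of
$\phi:[f]\mapsto[\ell_f]$.

\begin{lem}\label{lem:hausdorff}
The space $\PP(\R_+^E)$ is Hausdorff.
\end{lem}

\begin{proof}
If $[\ell]\neq[\ell']$, choose $u,v\in E$ with
$\ell(u)\ell'(v)\neq\ell(v)\ell'(u)$. The function
$[x]\mapsto x(u)/(x(u)+x(v))$ is continuous on the open set where
$x(u)+x(v)>0$. This set contains $[\ell]$ and $[\ell']$, and the function takes
different values at these two points.
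\end{proof}

\section{Comparison with the Satake compactification}\label{sec:satake}

Let $\Sym(\K^m)$ be the real vector space of Hermitian matrices. The group
$\GL_m(\K)$ acts continuously on its projective space by
$g\cdot\R a=\R\,gag^*$. The \emph{Satake compactification}
$\ov{\E_m}^{\,\mathcal S}$ of the standard representation~\cite{Sat} is the
closure of the image of
\[
s:\E_m\to\PP(\Sym(\K^m)),\qquad [f]\mapsto\R f^*f .
\]

\begin{thm}\label{thm:main}
The maps $\phi$ and $s$ are embeddings, and their images are open in their
closures. These closures are compact, and are equal to $\{[\ell_f]:f\neq0\}$ and
$\{\R f^*f:f\neq0\}$ respectively. The formula $\xi(\R f^*f)=[\ell_f]$ defines a
$\GL_m(\K)$-equivariant homeomorphism
\[
\xi:\ov{\E_m}^{\,\mathcal S}\to\ov{\E_m}^{\,\mathcal T}
\qquad\text{with}\qquad \xi\circ s=\phi,
\]
where the action on the target is $g\cdot[\ell_f]=[\ell_{fg^*}]$.
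\end{thm}

\begin{proof}
Consider the continuous maps
\[
\PP(\Sym(\K^m))\xleftarrow{\ \pi_{\mathcal S}\ }\Sigma
\xrightarrow{\ \pi_{\mathcal T}\ }\PP(\R_+^{\OO^m}),
\qquad \pi_{\mathcal S}(f)=\R f^*f,\quad \pi_{\mathcal T}(f)=[\ell_f].
\]
The sphere is compact and the targets are Hausdorff. So each map has a compact,
closed image, and is a quotient map onto that image. By Lemma~\ref{lem:gram} they
have the same fibres. Hence $\xi$ is a well-defined homeomorphism from
$\pi_{\mathcal S}(\Sigma)$ to $\pi_{\mathcal T}(\Sigma)$.

If $f$ is invertible, the equation $f^*f=f'^*f'$ says exactly that $f'f^{-1}$ is
unitary. So the fibre through a point of $\Sigma^\times$ is its
$\U_m(\K)$-orbit, and the dense open set $\Sigma^\times$ is a union of fibres.
The restriction of a quotient map to an open union of fibres is a quotient map
onto an open set. Therefore $s$ and $\phi$ are homeomorphisms from
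$\E_m=\U_m(\K)\backslash\Sigma^\times$ onto dense open subsets of
$\pi_{\mathcal S}(\Sigma)$ and $\pi_{\mathcal T}(\Sigma)$. These two images are
thus the two compactifications, and $\xi\circ s=\phi$.

Finally, $g(f^*f)g^*=(fg^*)^*(fg^*)$. So $\xi$ carries the action on
$\ov{\E_m}^{\,\mathcal S}$ to $g\cdot[\ell_f]=[\ell_{fg^*}]$, which is therefore
well defined and continuous.
\end{proof}

For $g\in\SL_m(\OO)$ we have $\ell_{fg^*}=\ell_f\circ g^*$, so this action
extends the one by change of marking.

\section{Spaces of self-dual lattices}\label{sec:selfdual}

Let $b$ be a nondegenerate form on $\K^m$ for which $\OO^m$ is self-dual, as
in~\cite[\S4]{Hae}, and let $G_b$ be its isometry group. Let
$\E_m^b\subset\E_m$ be the $G_b$-orbit of the standard lattice. Its Thurston and
Satake compactifications are by definition the closures of $\phi(\E_m^b)$ and
$s(\E_m^b)$.

\begin{cor}
The two compactifications of $\E_m^b$ are $G_b$-isomorphic.
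\end{cor}

\begin{proof}
The equivariant homeomorphism $\xi$ maps $s(\E_m^b)$ onto $\phi(\E_m^b)$, hence
the closure of one onto the closure of the other.
\end{proof}

\section{The exceptional group $E_{6(-26)}$}\label{sec:e6}

Let $\mathfrak h_3(\Oc)$ be the Jordan algebra of $3\times3$ Hermitian matrices
over the octonions, and let $C$ be its cone of squares. We use the following
standard facts (see~\cite[Chapters~III and~V]{FK} and~\cite{Bae}). The cone $C$
is closed and convex, with nonempty interior $C^\circ$. Each $a\in C$ has a
unique square root $\sqrt a$ in $C$. The group $G=\SL_3(\Oc)=E_{6(-26)}$ acts
linearly on $\mathfrak h_3(\Oc)$ preserving $C$, and its symmetric space is
$X=\{a\in C^\circ:\det a=1\}$. Thus $a\mapsto\R a$ identifies $X$ with
$\PP C^\circ$, and the Satake compactification is its closure $\PP C$.

In~\cite[\S5]{Hae} the group $G$ is described as acting linearly on $\Oc^3$. This
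cannot be taken literally, since $E_6$ has no nontrivial representation of
dimension less than $27$. The statement does make sense on the model $X$, with
the formula for lengths used in~\cite[\S3]{Hae}. Fix an order $\OO\subset\Oc$,
let $\ell_f(u)=\|fu\|$ for $u\in\OO^3$ as before, and put
$\phi(a)=[\ell_{\sqrt a}]$ for $a\in X$.

\begin{thm}
The map $\phi:X\to\PP(\R_+^{\OO^3})$ is an embedding. The action of $G$ extends
continuously to the closure of its image, and this closure is $G$-isomorphic to
the Satake compactification.
\end{thm}

\begin{proof}
Replace $\Sigma$ by the compact set $\Sigma_C=\{f\in C:\tr f^2=1\}$.
Formula~\eqref{eq:gram} still holds with $a=f^*f=f^2$: expanding the norm uses
only $|xy|=|x||y|$ and $\re(x(yz))=\re((xy)z)$, which are true in $\Oc$. So, for
$f\in\Sigma_C$, each of $[\ell_f]$ and $\R f^2$ determines $f^2$, and hence $f$.
The two maps $f\mapsto[\ell_f]$ and $f\mapsto\R f^2$ are therefore homeomorphisms
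of $\Sigma_C$ onto closed sets, the second one onto $\PP C$. It follows that
$\R a\mapsto[\ell_{\sqrt a}]$ is a homeomorphism of $\PP C$ onto a closed set. It
restricts to $\phi$ on the dense subset $X$, and it transports the action of $G$
on $\PP C$ to the required extension.
\end{proof}

\section{The Thurston compactification of Torelli space}\label{sec:torelli}

Let $S$ be a closed connected oriented surface of genus $g\geq1$, and let
$P\subset S$ be a finite set with $2g-2+|P|>0$. Put $H=H^1(S,\Z)$, with its
intersection form $c\cdot c'$, and fix a symplectic basis of $H$. The Torelli
space $\Tor(S,P)$ is the quotient of Teichm\"uller space by the kernel of the
action of the mapping class group on $H$. It carries an action of
$\Sp(H)=\Sp_{2g}(\Z)$.

The \emph{energy} $\int\alpha\wedge*\alpha$ of a real $1$-form depends only on
the complex structure. We may therefore fill in the cusps and work with closed
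Riemann surfaces. For such a surface $Y$ and $c\in H^1(Y,\R)$, let $Q_Y(c)$ be
the energy of the harmonic representative of $c$. By the Dirichlet principle,
this is the least energy of a closed form in the class $c$. The associated inner
product is $Q_Y(c,c')=c\cdot*c'$. Since $*^2=-1$ and the intersection form is
unimodular,
\begin{equation}\label{eq:det}
\det Q_Y=1\quad\text{in any basis of }H^1(Y,\Z).
\end{equation}

A point of $\Tor(S,P)$ thus gives a positive definite form $Q$ of determinant $1$
on $H\otimes\R$, that is, a point of $\E_{2g}$ for $\K=\R$. This is the period
map $p:\Tor(S,P)\to\E_{2g}$. It is equivariant, and it is continuous because a
$K$-quasiconformal map changes energies by a factor of at most $K$. The function
$\sqrt Q|_H$ defines the map $\psi:\Tor(S,P)\to\R_+^H$, whose projectivization is
$\phi\circ p$.

Let $\Tor(S,P)^+$ be the one-point compactification. Following~\cite[\S6]{Hae},
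the Thurston and Satake compactifications of Torelli space are the closures of
the images of
\[
x\mapsto(\phi(p(x)),x)\in\ov{\E_{2g}}^{\,\mathcal T}\times\Tor(S,P)^+,
\qquad
x\mapsto(s(p(x)),x)\in\ov{\E_{2g}}^{\,\mathcal S}\times\Tor(S,P)^+ .
\]

\begin{thm}
The two compactifications of $\Tor(S,P)$ are $\Sp_{2g}(\Z)$-isomorphic.
\end{thm}

\begin{proof}
The equivariant homeomorphism $\xi\times\mathrm{id}$ carries the second embedding
to the first.
\end{proof}

If one divides Teichm\"uller space by the kernel of the action on
$H^1(S\setminus P,\Z)$ instead, the same proof gives an isomorphism equivariant
under the mapping class group.

\section{Stratification of part of the boundary}\label{sec:strata}

We identify a positive semidefinite form $Q$ on $H\otimes\R$ with the function
$\sqrt Q|_H$. By~\eqref{eq:gram}, a sequence of such functions converges in the
metrizable space $\R_+^H$ exactly when the matrices of the forms converge.

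\subsection{Degeneration of Hodge norms}

Let $\sigma\subset S$ be a finite, possibly empty, union of disjoint simple
closed curves. Let $J$ be a complex structure on $S\setminus\sigma$ for which the
components are closed Riemann surfaces $Y_1,\dots,Y_r$ with finitely many points
removed. We say that complex structures $J_n$ on $S$ \emph{converge to
$(\sigma,J)$} if $J_n\to J$ uniformly on compact subsets of $S\setminus\sigma$.
All complex structures are compatible with the orientation.

We use the Deligne--Mumford compactness theorem in the following form
(\cite[Chapter~IV, Proposition~5.1]{Hum}, \cite[Proposition~A.3]{RT}):
\emph{if $g\geq2$, every sequence of closed Riemann surfaces of genus $g$ has a
subsequence isomorphic to $(S,J_n)$, with $J_n$ converging to some $(\sigma,J)$.}

If all curves of $\sigma$ separate, the collapsing maps $S\to Y_j$ give a
decomposition $H=\bigoplus_jH^1(Y_j,\Z)$, orthogonal for the intersection form.

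\begin{lem}\label{lem:degen}
Suppose that $J_n$ converges to $(\sigma,J)$, and put $Q_n=Q_{(S,J_n)}$.
\begin{enumerate}
\item If some curve of $\sigma$ is nonseparating, then $Q_n(c)\to0$ for some
nonzero $c\in H$.
\item Otherwise $Q_n$ converges to $Q=\bigoplus_jQ_{Y_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha$ is a closed form with compact support in $S\setminus\sigma$, its
$J_n$-energy tends to its $J$-energy. The Dirichlet principle gives
\begin{equation}\label{eq:upper}
\limsup Q_n([\alpha])\leq\int\alpha\wedge*_J\,\alpha .
\end{equation}
Fix a smooth function $\rho:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. In a holomorphic coordinate $z$ centred at a puncture, put
$\chi_\delta=\rho(\log|z|/\log\delta)$ for small $\delta>0$. This function is $0$
for $|z|\leq\delta^2$ and $1$ for $|z|\geq\delta$. The energy of $d\chi_\delta$
is $2\pi|\log\delta|^{-1}\int\rho'^2$, which tends to $0$ with $\delta$.

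(1) Take a puncture on one side of a nonseparating curve. Extended by zero,
$d\chi_\delta$ represents the Poincar\'e dual $c\neq0$ of that curve, suitably
oriented. Apply~\eqref{eq:upper} and let $\delta\to0$.

(2) Let $c=\sum c_j\in H\otimes\R$, and let $\omega_j$ be the harmonic
representative of $c_j$ on $Y_j$. Near each puncture, write $\omega_j=dv$ and
replace it by $d(\chi_\delta v)$. This adds an exact form, equal to
$(\chi_\delta-1)\,dv+v\,d\chi_\delta$ near the puncture, whose energy tends to
$0$ with $\delta$. The modified forms vanish near the punctures, and together
they represent $c$ on $S$. So~\eqref{eq:upper} gives $\limsup Q_n(c)\leq Q(c)$.

Now let $\lambda_{n,1},\dots,\lambda_{n,2g}$ be the eigenvalues of $Q_n$ in a
$Q$-orthonormal basis. Their product is $1$ by~\eqref{eq:det}, and the bound just
proved, applied to the basis vectors, gives $\limsup\sum_i\lambda_{n,i}\leq2g$.
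Hence
\[
\limsup_n\sum_i(\lambda_{n,i}-1-\log\lambda_{n,i})\leq0 .
\]
The function $\lambda-1-\log\lambda$ is nonnegative, and tends to $0$ only as
$\lambda\to1$. So all the eigenvalues tend to $1$, and $Q_n\to Q$.
\end{proof}

\subsection{The strata}

A \emph{splitting} of $H$ is an unordered decomposition $D=\{H_1,\dots,H_r\}$,
with $r\geq1$, into nonzero direct summands that are orthogonal for the
intersection form. A form on $H_i\otimes\R$ is \emph{Jacobian} if it is the
pull-back of some $Q_Y$, with $Y$ closed and connected, under a symplectic
isomorphism $H_i\to H^1(Y,\Z)$. Let $Z_D$ be the set of orthogonal sums
$Q_1\oplus\dots\oplus Q_r$ with each $Q_i$ Jacobian on $H_i$.

A system $\sigma$ of disjoint separating curves defines a splitting $D(\sigma)$,
whose summands come from the pieces of positive genus. The stratum
$\psi_\sigma(\Tor_\sigma(S,P))$ of~\cite[\S7]{Hae} is the set of sums of the
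Hodge forms of marked complex structures on the pieces. Every symplectic
automorphism of the first cohomology of a closed surface is induced by an
orientation-preserving diffeomorphism~\cite[Theorem~6.4]{FM}. Therefore
\[
\psi(\Tor(S,P))=Z_{\{H\}},\qquad \psi_\sigma(\Tor_\sigma(S,P))=Z_{D(\sigma)} .
\]
For the same reason every splitting is some $D(\sigma)$: cut $S$ into pieces of
the right genera, and move the curves by a diffeomorphism. The third theorem of
the introduction is thus the case $P=\emptyset$ of the following.

\begin{thm}
The closure of $\psi(\Tor(S,P))$ in $\R_+^H$ is the disjoint union of the sets
$Z_D$, over all splittings $D$ of $H$.
\end{thm}

\begin{proof}
If $g=1$, the only splitting is $\{H\}$, and $Z_{\{H\}}$ is the closed set of all
positive forms of determinant $1$. Assume $g\geq2$.

\medskip\noindent\emph{Every limit lies in a stratum.}
Let Jacobian forms $Q_n$ on $H$ converge to $Q$. Then $\det Q=1$, so $Q$ is
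definite, and $Q_n\geq\varepsilon|\cdot|^2$ for some $\varepsilon>0$ and all $n$.
Here $|\cdot|$ is the Euclidean norm of our basis of $H$. After passing to a
subsequence, the compactness theorem gives $J_n$ converging to some $(\sigma,J)$,
and $A_n\in\Sp(H)$, with $Q_{(S,J_n)}=Q_n\circ A_n$. For nonzero $c\in H$,
\[
Q_{(S,J_n)}(c)\geq\varepsilon|A_nc|^2\geq\varepsilon .
\]
By Lemma~\ref{lem:degen}, all curves of $\sigma$ separate, and $Q_{(S,J_n)}$
converges to some $Q'\in Z_{D(\sigma)}$. The same inequality now shows that the
integer matrices $A_n$ are bounded, so they equal a fixed $A$ along a
subsequence. Then $Q=Q'\circ A^{-1}$ lies in $Z_{A\,D(\sigma)}$.

\medskip\noindent\emph{Every stratum consists of limits.}
Let $Q\in Z_D$ come from surfaces $Y_1,\dots,Y_r$. View $S$ as their connected
sum, with $r-1$ separating curves $\sigma$, and give $S\setminus\sigma$ the
complex structure $J$ of the punctured $Y_j$. By patching Riemannian metrics,
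choose complex structures $J_n$ on $S$ that agree with $J$ outside shrinking
neighbourhoods of $\sigma$. By Lemma~\ref{lem:degen}, $\bigoplus_jQ_{Y_j}$ is a
limit of Jacobian forms. So is $Q$, which differs from it by an element of
$\Sp(H)$.

\medskip\noindent\emph{The strata are disjoint.}
First, $Q_Y$ is never an orthogonal sum along a splitting of $H^1(Y,\Z)$ into two
summands. Otherwise $*$ would preserve their real spans, because
$Q_Y(c,c')=c\cdot*c'$. The Jacobian of $Y$ would be a product $B_1\times B_2$ of
principally polarized abelian varieties, with reducible theta divisor
$(\Theta_1\times B_2)\cup(B_1\times\Theta_2)$. But by Riemann's
theorem~\cite[Chapter~2, \S7]{GH}, the theta divisor is a translate of the
Abel--Jacobi image of $Y^{k-1}$, where $k$ is the genus of $Y$. It is therefore
irreducible.

Now let $Q\in Z_D\cap Z_{D'}$, with $D=\{H_i\}$ and $D'=\{H'_j\}$. We use
Kneser's argument~\cite{Kne}. Call a nonzero vector of $H$ \emph{indecomposable}
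if it is not the sum of two nonzero $Q$-orthogonal vectors of $H$. These vectors
generate $H$, by induction on the discrete set of values of $Q$. Each of them
lies in one $H_i$ and in one $H'_j$. Hence $H_i=\bigoplus_j(H_i\cap H'_j)$, and
this sum is orthogonal both for $Q$ and for the intersection form. By the
previous paragraph it has a single nonzero term. So each $H_i$ lies in some
$H'_j$, and $D=D'$ by symmetry.
\end{proof}

\begin{rmk}
In~\cite[Theorem~7.4]{Hae} the union is indexed by all simplices of the complex
of separating curves, and is stated to be disjoint. With that indexing, strata
are repeated. If two separating curves intersect essentially, the Dehn twist
about one changes the isotopy class of the other. It acts trivially on $H$, so it
changes neither the splitting nor the stratum.
\end{rmk}

\end{document}
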